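# Eigenvalue Asymptotics for Convolution with a Convex Body on an Arbitrary Bounded Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines the eigenvalue asymptotics of the integral operator with kernel $\mathbf 1_B(x-y)$ on a bounded measurable set $\Omega\subset\mathbb R^d$, where $B$ is the unit ball of any norm. The Fourier transform of this kernel oscillates, which places it outside the theory of Widom and of Birman and Solomyak. We prove that the number of eigenvalues greater than $s$, and the number less than $-s$, both equal $(C+o(1))s^{-2d/(d+1)}$, and we compute $C$. No smoothness of $B$ or $\Omega$ is assumed. The constant is an integral against the affine surface measure of $B$, and it depends on $\Omega$ through the arithmetic progressions that $\Omega$ contains. Whenever $\Omega$ has positive measure and $B$ has positive affine surface area, $C$ is strictly smaller than the constant predicted by phase space volume. For polytopes, where $C=0$, we obtain an exact law of order $s^{-1}\log^{d-1}(1/s)$. The results also apply to covariance operators such as the spherical model.

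**AMS subject classifications:** 47B06, 45C05, 42B10, 52A20

## 1. Introduction

Integration over a ball of fixed radius is one of the simplest nonlocal operations. On a bounded set $\Omega\subset\mathbb R^d$ it defines the compact self-adjoint operator
$$T_{B,\Omega}u(x)=\int_{\Omega\cap(x+B)}u(y)\,dy,\qquad u\in L^2(\Omega),\tag{1.1}$$
where $B=-B$ is the ball. This operator governs nonlocal diffusion with a Dirichlet condition [2]. After normalization, its eigenvalues are the limits of those of dense random geometric graphs on $\Omega$ [1, 11].

For a convolution kernel $k$ on $\Omega$, one expects the number of eigenvalues greater than a small $s$ to be asymptotic to the phase space volume
$$(2\pi)^{-d}\,|\Omega|\,\big|\{\xi:\hat k(\xi)>s\}\big|.\tag{1.2}$$
The reasoning is that convolution leaves a high-frequency wave packet where it is. This fails for (1.1). The kernel jumps away from the diagonal, so a wave packet is moved a fixed distance and may be carried out of $\Omega$. We find the law that replaces (1.2).

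### 1.1. Related research

Widom [18] proved (1.2), with weights, when $\hat k$ is positive and varies slowly at infinity. Birman and Solomyak [4] treated kernels with a homogeneous singularity on the diagonal, and their survey [5] gives order estimates for wide classes of kernels. These asymptotic theorems exclude oscillating $\hat k$.

For ball kernels, the spectrum is available when a symmetry diagonalizes the operator, as on compact groups [13], or when variables separate, as for the maximum norm on a cube [1]. Nikitin and Orsingher [14] treated the triangular covariance on an interval no longer than its window. Related questions include Szegő theorems for Fourier integral operators on closed manifolds [19] and the eigenvalues of Weyl operators with discontinuous symbols [7].

We know of no earlier result that gives the asymptotics of (1.1), or the existence of a limiting constant, even when $B$ and $\Omega$ are discs.

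### 1.2. Basic setup and our results

A wave packet with frequency direction $\omega$ is moved by $\pm z(\omega)$, where $z(\omega)$ is the point of $\partial B$ with outer normal $\omega$. Repeated application of (1.1) therefore moves it along an arithmetic progression, which ends where it leaves $\Omega$. We prove that, to leading order, the spectrum is assembled from the spectra of these finite paths.

This gives an explicit law for every symmetric convex body and every bounded measurable set (Theorem 3.1). For small Euclidean balls, the perimeter of $\Omega$ appears in the leading coefficient (Corollary 3.2). For polytopes the packet is moved by the vertices of $B$, and a different law holds (Theorem 3.3). Theorem 3.5 extends Widom's weighted setting to a general class of oscillating symbols.

### 1.3. Organization of the article

Section 2 fixes notation and introduces the limiting difference operators. The theorems are stated in Section 3 and illustrated in Section 4. Section 5 discusses their scope. All proofs are in the appendix.

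## 2. Mathematical basis

### 2.1. Notation

We write $\hat k(\xi)=\int k(x)e^{-ix\cdot\xi}dx$ and $\tau_zu(x)=u(x-z)$. Lebesgue measure is denoted by $|\cdot|$, the volume of the unit ball by $\kappa_d$, and surface measure on $S^{d-1}$ by $d\omega$. We put $t_\pm=\max(\pm t,0)$ and
$$\beta=\frac{d+1}{2},\qquad p=\frac d\beta=\frac{2d}{d+1}.$$
For a compact self-adjoint operator $T$, let $n_\pm(s,T)$ be the number of eigenvalues of $\pm T$ greater than $s$.

Throughout, $\Omega$ is a bounded Borel set. The kernel $k$ is integrable and compactly supported, with $\hat k$ real. The weight $V$ is a compactly supported real Borel function with $|V|\le1$. We set $T_{k,V}u=V\,(k*(Vu))$, so that (1.1) is the case $k=\mathbf 1_B$, $V=\mathbf 1_\Omega$.

### 2.2. Convex bodies

Let $B=-B$ be a compact convex set with nonempty interior. Let $h$ be its support function, $S_B$ its surface area measure, and $f$ the density of the absolutely continuous part of $S_B$. For $d=1$, $d\omega$ is counting measure and $f=1$.

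We use the following theorem of Aleksandrov; see [10, 15]. For almost every $\omega$, the gradient $z(\omega)=\nabla h(\omega)\in\partial B$ exists, and there is a matrix $Q_\omega\ge0$ on $\omega^\perp$ such that, for $y\in\omega^\perp$,
$$h(\omega+y)=h(\omega)+z(\omega)\cdot y+\tfrac12\langle Q_\omega y,y\rangle+o(|y|^2),\qquad\det Q_\omega=f(\omega).\tag{2.1}$$
The affine surface area of $B$ is $\operatorname{as}(B)=\int f^{d/(d+1)}d\omega$.

### 2.3. Difference operators and chains

Consider a finite family $(c_j,z_j)\in\mathbb C\times\mathbb R^d$ that is invariant under $(c,z)\mapsto(\bar c,-z)$. Then
$$H=V\Big(\sum_jc_j\tau_{z_j}\Big)V\tag{2.2}$$
is a bounded self-adjoint operator on $\ell^2(\mathbb R^d)$, the space of square-summable functions for *counting* measure. Let $\delta_x$ be the indicator of $\{x\}$. For continuous $F$ with $F(0)=0$, define
$$\operatorname{Tr}F(H)=\int_{\mathbb R^d}\langle F(H)\delta_x,\delta_x\rangle\,dx.$$
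Traces of this kind are familiar from the theory of almost periodic operators [17].

**Definition 2.1 (Chains).** Let $z\ne0$. A *$z$-chain of length $n$* is a maximal progression $x,x+z,\dots,x+(n-1)z$ contained in $\Omega$. Let $N_n(z)$ be the measure of the set of initial points of such chains.

The chains partition $\Omega$. With $g_\Omega(z)=|\Omega\cap(\Omega+z)|$, it follows that
$$\sum_nnN_n(z)=|\Omega|,\qquad\sum_n(n-1)N_n(z)=g_\Omega(z).\tag{2.3}$$
The adjacency matrix $P_n$ of the path with $n$ vertices has eigenvalues $2\cos\frac{j\pi}{n+1}$, $1\le j\le n$. Define
$$e_n=\sum_{j=1}^n\Big(2\cos\frac{j\pi}{n+1}\Big)_+^p,\qquad e_\infty=\frac1\pi\int_0^{\pi/2}(2\cos t)^p\,dt,\qquad\Psi_\Omega(z)=\sum_ne_nN_n(z).$$
In particular, $e_1=0$ and $e_2=1$.

## 3. Main results

### 3.1. Convex bodies

**Theorem 3.1 (Arbitrary norms).** *Let $B$ be a symmetric convex body and let $\Omega$ be a bounded Borel set.*

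A. *For both signs,*
$$\lim_{s\to0}s^p\,n_\pm(s,T_{B,\Omega})=C(B,\Omega):=\frac1{d(2\pi)^p}\int_{S^{d-1}}f(\omega)^{\frac d{d+1}}\,\Psi_\Omega(z(\omega))\,d\omega.$$

B. *We have $2^{p-2}g_\Omega\le\Psi_\Omega\le g_\Omega$. Hence $C(B,\Omega)>0$ if and only if $f(\omega)\,g_\Omega(z(\omega))>0$ on a set of positive measure.*

C. *For $k=\mathbf 1_B$, the phase space volume (1.2) equals $(C_0+o(1))s^{-p}$, where*
$$C_0=\frac{e_\infty|\Omega|\operatorname{as}(B)}{d(2\pi)^p}.$$
*If $C_0>0$, then $C(B,\Omega)<C_0$.*

When $C=C(B,\Omega)>0$, part A says that the $j$th largest positive eigenvalue is asymptotic to $(C/j)^{(d+1)/(2d)}$. The same holds for the moduli of the negative eigenvalues. By part B, this applies whenever $\Omega$ is open and connected and $B$ is a Euclidean ball of radius less than $\operatorname{diam}\Omega$.

Our next result measures the failure of (1.2) for small balls.

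**Corollary 3.2.** *Let $d\ge2$, let $\Omega$ be a convex body, and let $B_r$ be the Euclidean ball of radius $r$. As $r\to0$,*
$$C(B_r,\Omega)=\frac{r^{d(d-1)/(d+1)}}{(2\pi)^p}\Big[\kappa_d\,e_\infty|\Omega|-\frac{\kappa_{d-1}}d\,(2^{p-1}-e_\infty)\operatorname{Per}(\Omega)\,r+o(r)\Big].$$

### 3.2. Polytopes

For a polytope, $f=0$ and the constant in Theorem 3.1 vanishes. To state the correct law we need flags.

A *flag* $F$ of $B$ is a sequence of faces $F_0\subset\dots\subset F_d=B$ with $\dim F_i=i$. Write $F_0=\{v(F)\}$. The linear spaces parallel to these faces form a sequence $\mathcal E=(E_1\subset\dots\subset E_d)$, and we write $F\parallel\mathcal E$.

For each of the finitely many $\mathcal E$ that occur, fix an orthonormal basis $u_1,\dots,u_d$ with $E_i=\operatorname{span}(u_1,\dots,u_i)$. The outer unit normal of $F_{i-1}$ within $F_i$ is $\pm u_i$. Let $\varepsilon(F)$ be the product of these $d$ signs, and put
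$$H_{\mathcal E}=\mathbf 1_\Omega\Big(i^d\sum_{F\parallel\mathcal E}\varepsilon(F)\,\tau_{v(F)}\Big)\mathbf 1_\Omega.$$
Since $\varepsilon(-F)=(-1)^d\varepsilon(F)$, this operator has the form (2.2).

**Theorem 3.3 (Polytopal norms).** *Let $d\ge2$, let $B$ be a symmetric convex polytope, and let $\Omega$ be a bounded Borel set. For both signs,*
$$\lim_{s\to0}\frac{s\,n_\pm(s,T_{B,\Omega})}{\log^{d-1}(1/s)}=\frac1{2\pi^d\,d!\,(d-1)!}\sum_{\mathcal E}\operatorname{Tr}|H_{\mathcal E}|.$$
*The limit is positive if and only if $g_\Omega(v)>0$ for some vertex $v$ of $B$.*

### 3.3. General oscillating symbols

Theorem 3.1 is deduced from a result for the following class of kernels.

**Assumption 3.4.** Let $\alpha>0$ and $q=d/\alpha$. There are finitely many pairs $(b_j,\varphi_j)$, forming a family invariant under $(b,\varphi)\mapsto(\bar b,-\varphi)$, with these properties. Each $b_j$ belongs to $L^q(S^{d-1})$. Each $\varphi_j:\mathbb R^d\to\mathbb R$ is Lipschitz and positively homogeneous of degree one. The function
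$$m(\xi)=|\xi|^{-\alpha}\sum_jb_j(\xi/|\xi|)\,e^{-i\varphi_j(\xi)}$$
satisfies $\big|\{|\hat k-m|>s\}\big|=o(s^{-q})$ as $s\to0$.

**Theorem 3.5 (Oscillating symbols).** *Let $k$ satisfy Assumption 3.4, and put $H_\omega=V\big(\sum_jb_j(\omega)\tau_{\nabla\varphi_j(\omega)}\big)V$. Then*
$$\lim_{s\to0}s^q\,n_\pm(s,T_{k,V})=\frac1{d(2\pi)^d}\int_{S^{d-1}}\operatorname{Tr}\,(H_\omega)_\pm^q\,d\omega.$$

If there is only one term and $\varphi_1=0$, then $H_\omega$ is multiplication by $b_1(\omega)V^2$, and we recover the classical formula.

## 4. Illustrations of the results

### 4.1. Two discs

Let $B$ and $\Omega$ both be the unit disc in $\mathbb R^2$. Almost every chain has length one or two. Hence $\Psi_\Omega(z)=g_\Omega(z)=\frac{2\pi}3-\frac{\sqrt3}2$ for $|z|=1$. The positive and negative eigenvalues are asymptotic to $\pm(C/j)^{3/4}$, where
$$C=\pi(2\pi)^{-4/3}\Big(\frac{2\pi}3-\frac{\sqrt3}2\Big)\approx0.333.$$
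Phase space volume predicts $C_0\approx0.622$.

### 4.2. The maximum norm

Let $B=[-r,r]^d$. There are $d!$ sequences $\mathcal E$. Conjugation by $e^{i\pi(x_1+\dots+x_d)/(2r)}$ turns each $H_{\mathcal E}$ into $\pm A$. Here $A$ is the adjacency operator of the graph on $\Omega$ in which $x$ and $y$ are joined when every coordinate of $x-y$ is $\pm r$. The limit in Theorem 3.3 is therefore
$$\frac{\operatorname{Tr}|A|}{2\pi^d(d-1)!}.$$
For the unit square and $\frac12\le r<1$, this equals $2(1-r)^2/\pi^2$, in agreement with separation of variables.

### 4.3. Covariance operators

The kernel $k=\mathbf 1_B*\mathbf 1_B$ is the covariance of white noise integrated over translates of $B$. For a ball in $\mathbb R^3$ it is the spherical model of geostatistics. We show in Section A.3 that, for $V=\mathbf 1_\Omega$,
$$\lim_{s\to0}s^{\frac d{d+1}}\,n_+(s,T_{k,V})=\frac1{d(2\pi)^p}\int f(\omega)^{\frac d{d+1}}\sum_ne_{2n+1}N_n(2z(\omega))\,d\omega.\tag{4.1}$$

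For example, take the covariance $(a-|x|)_+$ on $[0,1]$. Write $1/a=n+\vartheta$, with $n$ an integer and $0\le\vartheta<1$. By (4.1), the $j$th eigenvalue is asymptotic to
$$\Big(\frac a{\pi j}\Big)^2\Big[(1-\vartheta)\cot\frac\pi{4n+4}+\vartheta\cot\frac\pi{4n+8}-1\Big]^2.$$
For $a\ge1$ this reduces to $2/(\pi j)^2$.

## 5. Discussion

### 5.1. Observations

Theorem 3.1 detects only the absolutely continuous part of $S_B$. The singular part does carry high-frequency energy. That energy concentrates near a null set of directions, however, and so it affects too few eigenvalues to change the leading term.

Part C and the affine isoperimetric inequality [15] give
$$C(B,\Omega)\le(2\pi)^{-p}\,e_\infty\,\kappa_d^{2/(d+1)}\,|B|^{(d-1)/(d+1)}\,|\Omega|.$$
Corollary 3.2 shows that the constant in this bound is sharp.

### 5.2. Generalizations

Theorem 3.5 also applies to finite real linear combinations of indicators of symmetric convex bodies, such as annuli. It covers random geometric graphs with a bounded sampling density as well, through the weight $V$.

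We do not obtain remainder estimates. If $\operatorname{as}(B)=0$ and $B$ is not a polytope, as for a cylinder, we prove only that $n_\pm(s,T_{B,\Omega})=o(s^{-p})$.

## Appendix A. Proofs

### A.1. Building blocks

Our first proposition converts correlations of the symbol into eigenvalue asymptotics. Discarding perturbations of small rank or small norm is a standard device; see [4, 5].

Let $(Y,dy)$ be a measure space. Let $c_j:Y\to\mathbb C$ and $z_j:Y\to\mathbb R^d$ be finitely many measurable functions, with the $z_j$ bounded, that define an operator $H_y$ of the form (2.2) for each $y$. Let $\mu_{x,y}$ be the spectral measure of $H_y$ at $\delta_x$, and set
$$\Phi_\pm(t)=(2\pi)^{-d}\int_Y\int_{\mathbb R^d}\mu_{x,y}\{\lambda:\pm\lambda>t\}\,dx\,dy,\qquad t>0.$$
Let $Y_L$ be sets of finite measure, increasing to $Y$, on each of which the $c_j$ are bounded.

**Proposition A.1.** *Assume that $\Phi_\pm$ are finite and continuous, and let $N(s)>0$. Suppose that for each $L$ there are real functions $a_s$ on $\mathbb R^d$, bounded uniformly in $s$ and with $|\{a_s\ne0\}|=O(N(s))$, such that the following hold.*

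(i) *For every $\delta>0$,*
$$\lim_{L\to\infty}\limsup_{s\to0}N(s)^{-1}\big|\{|s^{-1}\hat k-a_s|>\delta\}\big|=0.$$

(ii) *For every $n\ge2$ and all $\sigma_1,\dots,\sigma_n\in\mathbb R^d$,*
$$\lim_{s\to0}\frac1{N(s)}\int\prod_{l=1}^na_s(\xi+\sigma_l)\,d\xi=\int_{Y_L}{\sum}'\,\prod_{l=1}^nc_{j_l}e^{-i\sigma_l\cdot z_{j_l}}\,dy,$$
*where $\sum'$ runs over the $(j_1,\dots,j_n)$ with $z_{j_1}(y)+\dots+z_{j_n}(y)=0$.*

*Then $n_\pm(s,T_{k,V})/N(s)\to\Phi_\pm(1)$ as $s\to0$.*

*Proof.* Write $T=T_{k,V}$ and $D=\operatorname{supp}V$.

*Step 1: periodization.* Choose $\ell$ so large that $D\subset K=(-\ell/2,\ell/2)^d$ and that, for every nonzero $\nu\in\mathbb Z^d$, the set $D-D+\ell\nu$ misses both $\operatorname{supp}k$ and the ball $\{|x|\le\max_j\sup|z_j|\}$.

Let $\Lambda=(2\pi/\ell)\mathbb Z^d$. For $\theta\in\mathbb R^d/\Lambda$, the functions $\ell^{-d/2}e^{ix\cdot\xi}$ with $\xi\in\Lambda+\theta$ form an orthonormal basis of $L^2(K)$. For a bounded function $a$, let $a^\theta$ be the operator that is diagonal in this basis with entries $a(\xi)$.

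The operator $\hat k^\theta$ convolves $k$ with the $\theta$-quasiperiodic extension of a function on $K$. By the choice of $\ell$, we have $T=V\hat k^\theta V$ for every $\theta$. Let $\mathbb E$ denote the mean over $\theta$, so that
$$\mathbb E\sum_{\xi\in\Lambda+\theta}a(\xi)=(\ell/2\pi)^d\int a.\tag{A.1}$$

Put $A=Va_s^\theta V$, which has finite rank for almost every $\theta$. The difference $s^{-1}T-A$ is the sum of an operator of norm at most $\delta$ and an operator of rank at most
$$\#\{\xi\in\Lambda+\theta:|s^{-1}\hat k(\xi)-a_s(\xi)|>\delta\}.$$
The min-max principle and (A.1) give, for $0<\delta<1$,
$$\mathbb E\,n_\pm(1+\delta,A)-\epsilon\le n_\pm(s,T)\le\mathbb E\,n_\pm(1-\delta,A)+\epsilon,\tag{A.2}$$
where $\epsilon=(\ell/2\pi)^d\,\big|\{|s^{-1}\hat k-a_s|>\delta\}\big|$.

*Step 2: moments.* Let $W$ be the $\ell$-periodic extension of $V^2$, and let $n\ge2$. Then $\operatorname{tr}A^n=\operatorname{tr}(a_s^\theta W)^n$.

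Let $W'=\sum_{\zeta\in\Lambda}w_\zeta e^{ix\cdot\zeta}$ be a Fejér mean of $W$, so that $0\le W'\le1$. By (A.1),
$$\mathbb E\operatorname{tr}(a_s^\theta W')^n=\Big(\frac\ell{2\pi}\Big)^d\sum_{\zeta_1+\dots+\zeta_n=0}\ \prod_lw_{\zeta_l}\int\prod_la_s(\xi+\zeta_1+\dots+\zeta_l)\,d\xi.$$
The sum is finite. We divide by $N(s)$, apply (ii), and sum over the $\zeta_l$. The limit is
$$(2\pi)^{-d}\int_{Y_L}{\sum}'\,\prod_lc_{j_l}\int_K\prod_lW'(x-z_{j_l}-\dots-z_{j_n})\,dx\,dy.\tag{A.3}$$

To return to $W$, replace the factors $W'$ one at a time, estimating two factors of each product in Hilbert–Schmidt norm. This gives
$$\mathbb E\big|\operatorname{tr}(a_s^\theta W)^n-\operatorname{tr}(a_s^\theta W')^n\big|\le C\|W-W'\|_{L^2(K)}\int|a_s|^2\le C'\|W-W'\|_{L^2(K)}N(s).$$
Expression (A.3) is also continuous as $W'\to W$ in $L^2(K)$. Hence $N(s)^{-1}\mathbb E\operatorname{tr}A^n$ converges to (A.3) with $W$ in place of $W'$.

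In a nonzero term of that expression we have $x\in D$, and the choice of $\ell$ forces each successive point to remain in $D$. Thus $W$ may be replaced by $V^2$. The result is the expansion of $\langle H_y^n\delta_x,\delta_x\rangle$ over closed walks, so
$$N(s)^{-1}\,\mathbb E\operatorname{tr}A^n\longrightarrow(2\pi)^{-d}\int_{Y_L}\int\!\!\int\lambda^n\,d\mu_{x,y}(\lambda)\,dx\,dy.$$

*Step 3: counting.* For fixed $L$, all these spectra lie in one bounded interval. Therefore the mean eigenvalue counting measures of $A$, multiplied by $\lambda^2/N(s)$, converge weakly.

Let $\Phi_\pm^L$ be defined like $\Phi_\pm$, with $Y_L$ in place of $Y$. Then (A.2) yields
$$\Phi_\pm^L(1+\delta)-\epsilon_L\le\liminf_{s\to0}\frac{n_\pm(s,T)}{N(s)}\le\limsup_{s\to0}\frac{n_\pm(s,T)}{N(s)}\le\Phi_\pm(1-2\delta)+\epsilon_L$$
for $0<\delta<\frac12$, where $\epsilon_L\to0$ by (i). Let $L\to\infty$, and then $\delta\to0$. ∎

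For smooth, positively curved bodies, the next proposition follows from the formula of Hlawka [9] and Herz [8]. We prove a version in measure that holds for every symmetric convex body. It combines Matheron's covariogram expansion [12] with the cap volume asymptotics used in the theory of floating bodies [16].

**Proposition A.2.** *Put $b(\omega)=(2\pi)^{(d-1)/2}e^{i\pi\beta/2}\sqrt{f(\omega)}$. Then $k=\mathbf 1_B$ satisfies Assumption 3.4 with $\alpha=\beta$ and the two pairs $(b,h)$ and $(\bar b,-h)$.*

*Proof.* For $d=1$ we have $\hat k=m$, so let $d\ge2$. Since $f\in L^1$, we have $b\in L^2\subset L^p$. Define the real functions
$$F_R(\eta)=R^\beta\hat k(R\eta),\qquad G_R(\eta)=R^\beta m(R\eta)=2|\eta|^{-\beta}\operatorname{Re}\big(b\,e^{-iRh(\eta)}\big).$$
By scaling, it suffices to prove that $F_R-G_R\to0$ in measure on $\mathbb R^d$ as $R\to\infty$.

Let $\chi(\rho\omega)=\chi_1(\rho)\chi_2(\omega)$, where $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2\in C^\infty(S^{d-1})$ are nonnegative. Put
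$$\gamma=2(2\pi)^{d-1}\int_0^\infty\chi_1(\rho)\rho^{-2}d\rho.$$

*Step 1: the energy of $F_R$.* The function $g=g_B$ has Fourier transform $\hat k^2$. The difference $g(0)-g(x)$ is the integral of $\min(|x|,\text{chord length})$ over the projection of $B$ onto $x^\perp$. Cauchy's projection formula therefore gives
$$0\le R\big(g(0)-g(x/R)\big)\uparrow P(x):=\tfrac12\int|x\cdot\nu|\,dS_B(\nu).\tag{A.4}$$
Since $\int\hat\chi=0$,
$$\int\chi F_R^2=-\int R\big(g(0)-g(x/R)\big)\hat\chi(x)\,dx\longrightarrow-\int P\hat\chi.$$
Insert $|t|=\pi^{-1}\int_{\mathbb R}(1-\cos\rho t)\rho^{-2}d\rho$ into $P$. Fourier inversion and the evenness of $S_B$ give
$$\int\chi F_R^2\longrightarrow\gamma\int\chi_2\,dS_B.\tag{A.5}$$

By (A.4) we also have $\int(1-\cos x\cdot\xi)\,\hat k(\xi)^2d\xi\le C|x|$. Averaging this over $|x|\le1/(LR)$ yields
$$\int_{|\eta|>L}F_R^2\le C/L.\tag{A.6}$$
The function $G_R$ satisfies (A.6) by inspection.

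*Step 2: cap volumes.* Fix $\omega$ satisfying (2.1), and let $v(\tau)=|\{x\in B:h(\omega)-x\cdot\omega\le\tau\}|$. We claim that
$$v(\tau)\le C_\omega\tau^\beta,\qquad\lim_{\tau\to0}\tau^{-\beta}v(\tau)=v_0:=\beta^{-1}\kappa_{d-1}2^{(d-1)/2}\sqrt{f(\omega)}.\tag{A.7}$$

After a rigid motion, $\omega=(0,1)\in\mathbb R^{d-1}\times\mathbb R$ and $z(\omega)=0$. Then $h\ge0$ and $h(y,1)=\frac12\langle Qy,y\rangle+o(|y|^2)$. As $h$ is Lipschitz, $h(y,1)\le M|y|^2$ for all $y$ and some $M$.

Every point $(x,-t)\in B$ satisfies $t\ge x\cdot y-h(y,1)$ for all $y$. It follows that $t\ge|x|^2/(4M)$, which gives the first claim. For small $t$, the choice $y=(Q+\epsilon)^{-1}x$ gives
$$t\ge\tfrac12\langle(Q+\epsilon)^{-1}x,x\rangle.$$
Computing the volume of this paraboloid cap and letting $\epsilon\to0$, we obtain $\limsup\tau^{-\beta}v(\tau)\le v_0$.

The lower bound is needed only if $Q$ is positive definite. In that case $h$ vanishes at no unit vector $\nu\ne\omega$. Indeed, $h(-\omega)>0$ because $B$ has positive width. For any other $\nu$, the equality $h(\nu)=0$ would give $h(\omega+t\nu)\le0$ for $t>0$, contradicting the expansion.

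Now consider the points $(x,-t)$ with
$$\tfrac12\langle(Q-\epsilon)^{-1}x,x\rangle\le t\le\tau.$$
They satisfy $x\cdot y-t\le h(y,1)$ for all $y$ in a fixed neighborhood of $0$. On the remaining unit vectors $h$ is bounded below by a positive constant, so these points satisfy the remaining support inequalities once $\tau$ is small. They therefore lie in $B$, and (A.7) follows.

*Step 3: the cross term.* For $\psi\in C_c^\infty(0,\infty)$, let $\Theta(t)=\int\psi(\rho)e^{i\rho t}d\rho$. Then
$$I_R(\omega):=\int\psi(\rho)e^{iR\rho h(\omega)}F_R(\rho\omega)\,d\rho=R^\beta\int_0^\infty\Theta(R\tau)\,dv(\tau)=-\int_0^\infty\Theta'(t)R^\beta v(t/R)\,dt.$$
By (A.7) and dominated convergence, for almost every $\omega$,
$$I_R(\omega)\longrightarrow\beta v_0\int_0^\infty\Theta(t)t^{\beta-1}dt=\beta v_0\Gamma(\beta)e^{i\pi\beta/2}\int\psi\rho^{-\beta}d\rho=b(\omega)\int\psi\rho^{-\beta}d\rho.$$
The last equality uses $\Gamma(\beta)\kappa_{d-1}=\pi^{(d-1)/2}$.

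By (A.5), $I_R$ is bounded in $L^2(S^{d-1})$, so the convergence also holds weakly in that space. Take $\psi=\chi_1\rho^{d-1-\beta}$ and pair with $\chi_2\bar b$. This gives
$$\int\chi F_RG_R\longrightarrow\gamma\int\chi_2f\,d\omega.$$
By the Riemann–Lebesgue lemma in the radial variable, $\int\chi G_R^2$ has the same limit.

*Step 4: conclusion.* Combining these limits with (A.5), we find
$$\int\chi(F_R-G_R)^2\longrightarrow\gamma\int\chi_2\,dS_B^{\rm sing},$$
where $S_B^{\rm sing}$ is the singular part of $S_B$. Given $\epsilon>0$, we can choose $0\le\chi_2\le1$ with $\int\chi_2\,dS_B^{\rm sing}<\epsilon$ and with $\chi_2=1$ outside a set of measure less than $\epsilon$. Thus $F_R-G_R\to0$ in measure on every annulus. By (A.6), the convergence holds in measure on $\mathbb R^d$. ∎

### A.2. Proof of Theorem 3.5

We apply Proposition A.1 with $R=s^{-1/\alpha}$, $N(s)=R^d=s^{-q}$, and $Y=\mathbb R^d$ with a null set removed. Put
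$$c_j(\eta)=|\eta|^{-\alpha}b_j(\eta/|\eta|),\qquad z_j=\nabla\varphi_j,\qquad Y_L=\Big\{L^{-1}\le|\eta|\le L,\ \sum_j|b_j(\eta/|\eta|)|\le L\Big\}.$$
Let $c_j^L=\mathbf 1_{Y_L}c_j$ and
$$a_s(\xi)=\sum_jc_j^L(\xi/R)\,e^{-i\varphi_j(\xi)}.$$

The set $\{\sum_j|c_j|>\delta\}$ has finite measure because $b_j\in L^q$. Its part outside $Y_L$ therefore has measure tending to zero. Together with Assumption 3.4, this proves (i).

To verify (ii), note that homogeneity gives
$$\varphi_j(R\eta+\sigma)-R\varphi_j(\eta)=R\big(\varphi_j(\eta+\sigma/R)-\varphi_j(\eta)\big)\longrightarrow\sigma\cdot z_j(\eta)$$
almost everywhere. Also $c_j^L(\cdot+\sigma/R)\to c_j^L$ in $L^1$. Substituting $\xi=R\eta$, we obtain
$$R^{-d}\int\prod_la_s(\xi+\sigma_l)\,d\xi=\sum_{j_1,\dots,j_n}\int_{Y_L}e^{-iR\varphi(\eta)}\prod_lc_{j_l}e^{-i\sigma_l\cdot z_{j_l}}\,d\eta+o(1),$$
where $\varphi=\varphi_{j_1}+\dots+\varphi_{j_n}$.

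The rays on which $\varphi\ne0$ contribute $o(1)$, by the Riemann–Lebesgue lemma. The gradient of a Lipschitz function vanishes almost everywhere on its zero set. Conversely, $\nabla\varphi=0$ implies $\varphi=0$ by Euler's identity. Thus, up to a null set, $\{\varphi=0\}$ is the set where $z_{j_1}+\dots+z_{j_n}=0$. This proves (ii).

Finally, $H_{\rho\omega}=\rho^{-\alpha}H_\omega$, and
$$\int_0^\infty\mathbf 1_{\{\pm\lambda>t\rho^\alpha\}}\,\rho^{d-1}d\rho=\frac{\lambda_\pm^q}{d\,t^q}.$$
Hence $\Phi_\pm(t)$ equals $t^{-q}$ times the constant in the theorem. That constant is finite because $\|H_\omega\|\le\sum_j|b_j(\omega)|$. ∎

### A.3. Proof of Theorem 3.1, Corollary 3.2, and (4.1)

*Part A.* By Proposition A.2, Theorem 3.5 applies with
$$H_\omega=\mathbf 1_\Omega\,(b\,\tau_z+\bar b\,\tau_{-z})\,\mathbf 1_\Omega,\qquad z=z(\omega).$$
This operator is a direct sum over the $z$-chains. On a chain of length $n$, a diagonal unitary matrix conjugates it to $|b|P_n$. The spectrum of $P_n$ is symmetric, so
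$$\operatorname{Tr}(H_\omega)_\pm^p=|b(\omega)|^p\,\Psi_\Omega(z(\omega)).$$
Since $(2\pi)^{-d}|b|^p=(2\pi)^{-p}f^{d/(d+1)}$, part A follows.

*Part B.* We have $e_n=\frac12\operatorname{tr}|P_n|^p$, $\operatorname{tr}P_n^2=2(n-1)$, and $\|P_n\|\le2$. As $p<2$, these give $e_n\ge2^{p-2}(n-1)$. For $n\ge2$, Hölder's inequality gives
$$2e_n\le n^{1-p/2}(2n-2)^{p/2}\le2(n-1).$$
Now apply (2.3).

*Part C.* By Proposition A.2, we may replace $\hat k$ by $m$ in (1.2). On each ray, the phase of $G_R$ becomes equidistributed as $R\to\infty$. Dominated convergence then gives
$$|\{G_R>1\}|\longrightarrow\frac{e_\infty}d\int|b|^p\,d\omega,$$
which is the formula for $C_0$.

For the strict inequality we use Berezin's convexity argument [3]. Let $P$ be the adjacency operator of $\mathbb Z$, so that $\langle|P|^p\delta_0,\delta_0\rangle=2e_\infty$. Extend a unit eigenvector $u$ of $P_n$, with eigenvalue $\lambda$, by zero. Jensen's inequality gives
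$$|\lambda|^p=|\langle Pu,u\rangle|^p<\langle|P|^pu,u\rangle.$$
The inequality is strict because the Fourier series of $u$ is nonzero almost everywhere, so the spectral measure of $u$ has support $[-2,2]$. Summing over an eigenbasis gives $e_n<ne_\infty$. By (2.3), $\Psi_\Omega(z)<e_\infty|\Omega|$. ∎

*Proof of Corollary 3.2.* The trapezoidal rule, applied to the absolutely continuous function $(2\cos t)_+^p$ on $[0,\pi]$, gives
$$e_n=(n+1)e_\infty-2^{p-1}+o(1).$$
Let $\pi_\Omega(\omega)$ be the $(d-1)$-dimensional volume of the projection of $\Omega$ onto $\omega^\perp$. As in (A.4), $g_\Omega(r\omega)=|\Omega|-r\pi_\Omega(\omega)+o(r)$. By (2.3),
$$\sum_nN_n(r\omega)=|\Omega|-g_\Omega(r\omega)=r\pi_\Omega(\omega)+o(r).$$
By convexity, for each fixed $n$,
$$N_n(r\omega)=g_\Omega((n-1)r\omega)-2g_\Omega(nr\omega)+g_\Omega((n+1)r\omega)=o(r).$$
Therefore
$$\Psi_\Omega(r\omega)-e_\infty|\Omega|=\sum_n(e_n-ne_\infty)N_n(r\omega)=-(2^{p-1}-e_\infty)\,r\,\pi_\Omega(\omega)+o(r).$$
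The left side is $O(r)$ uniformly in $\omega$, so we may integrate over $\omega$. The result follows from $f=r^{d-1}$ and Cauchy's formula $\int\pi_\Omega\,d\omega=\kappa_{d-1}\operatorname{Per}(\Omega)$. ∎

*Proof of (4.1).* We know that $F_R-G_R\to0$ in measure. Moreover, $|\{|G_R|>t\}|\le Ct^{-p}$ uniformly in $R$. Hence $F_R^2-G_R^2\to0$ in measure.

It follows that $\mathbf 1_B*\mathbf 1_B$ satisfies Assumption 3.4 with $\alpha=d+1$, $q=p/2$, and the pairs $(2|b|^2,0)$, $(b^2,2h)$, $(\bar b^2,-2h)$. On a $2z(\omega)$-chain of length $n$, the operator $H_\omega$ is unitarily equivalent to $|b|^2(2+P_n)$. Since
$$\operatorname{tr}(2+P_n)^{p/2}=\sum_{j=1}^n\Big(2\cos\frac{j\pi}{2n+2}\Big)^p=e_{2n+1},$$
Theorem 3.5 gives (4.1). ∎

### A.4. Proof of Theorem 3.3

Put $M=\log(1/s)$ and $N(s)=s^{-1}M^{d-1}$. For a given $\mathcal E$, let $\xi_l=\xi\cdot u_l$, and let $\xi^{(l)}$ be the orthogonal projection of $\xi$ onto $E_l$. Define
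$$w_{\mathcal E}(\xi)=\prod_{l=1}^d\frac1{1+|\xi^{(l)}|},\qquad t_{\mathcal E}(\xi)=s\prod_{l=1}^d\xi_l,$$
$$U_{\mathcal E}=\big\{\xi:|\xi_1|\ge M,\ |\xi_{l+1}|\ge M|\xi_l|\text{ for }l<d\big\}.$$

*Step 1: volumes.* The set on which $2^{n_l}\le1+|\xi^{(l)}|<2^{n_l+1}$ for all $l$ has measure $O(2^{n_1+\dots+n_d})$. Outside $U_{\mathcal E}$, one of the numbers $n_1$, $n_{l+1}-n_l$ is $O(\log M)$. Summing over the possible $n_l$, we find for fixed $\delta>0$ that
$$\big|\{w_{\mathcal E}>\delta s\}\setminus U_{\mathcal E}\big|=O(s^{-1}M^{d-2}\log M)=o(N(s)).\tag{A.8}$$
The same holds if $M$ is replaced by $2M$ in the definition of $U_{\mathcal E}$.

Now integrate over $1\le|\xi_1|\le\dots\le|\xi_d|$ in the variables $\log|\xi_l|$, and use (A.8). For fixed $t>0$,
$$\big|\{\xi\in U_{\mathcal E}:|t_{\mathcal E}(\xi)|\le t\}\big|\sim c_d\,t\,N(s),\qquad c_d=\frac{2^d}{d!\,(d-1)!}.\tag{A.9}$$
The two signs of $t_{\mathcal E}$ contribute equally.

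Let $u$ be a fixed vector outside $E_l$, where $E_0=\{0\}$ and $\xi^{(0)}=0$. For small $s$ and $\xi\in U_{\mathcal E}$,
$$|\xi\cdot u|\ge cM\max(1,|\xi^{(l)}|).$$
This has two consequences. First, the sets $U_{\mathcal E}$ are pairwise disjoint: if $E_l\ne E_l'$, then on the intersection the projections of $\xi$ onto $E_l$ and $E_l'$ would each be much longer than the other. Second, on their union the projection of $\xi$ onto every edge direction has length at least one.

*Step 2: the symbol.* We use the standard face-by-face expansion of the Fourier transform of a polytope; see, for example, [6]. Let $G$ be a face, and suppose that the projection $\xi_G$ of $\xi$ onto its direction space is nonzero. The divergence theorem gives
$$\int_Ge^{-ix\cdot\xi}=\sum_{G'}\frac{i\,\xi\cdot\nu_{G'}}{|\xi_G|^2}\int_{G'}e^{-ix\cdot\xi},$$
where $G'$ runs over the facets of $G$, with outer unit normals $\nu_{G'}$.

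Iterating, and stopping whenever $|\xi_G|\le1$, we obtain $|\hat{\mathbf 1}_B|\le C\sum_{\mathcal E}w_{\mathcal E}$ everywhere. On $\bigcup U_{\mathcal E}$ we may iterate down to the vertices, which gives
$$\hat{\mathbf 1}_B(\xi)=\sum_{\mathcal E}P_{\mathcal E}(\xi)\prod_l\frac{\xi_l}{|\xi^{(l)}|^2},\qquad P_{\mathcal E}(\xi)=i^d\sum_{F\parallel\mathcal E}\varepsilon(F)e^{-i\xi\cdot v(F)}.$$
On that union, the term indexed by $\mathcal E$ is $O(w_{\mathcal E})$. On $U_{\mathcal E}$ itself it equals $(1+O(M^{-2}))\,sP_{\mathcal E}/t_{\mathcal E}$.

Let $\phi_{\mathcal E}=1/t_{\mathcal E}$ on $U_{\mathcal E}\cap\{L^{-1}\le|t_{\mathcal E}|\le L\}$, and let $\phi_{\mathcal E}=0$ elsewhere. Put
$$a_s=\sum_{\mathcal E}\phi_{\mathcal E}P_{\mathcal E}.$$
Discard the sets in (A.8) and the sets $U_{\mathcal E}\cap\{|t_{\mathcal E}|<1/L\}$. By (A.9), their total measure is at most $(C/L+o(1))N(s)$. At all remaining points,
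$$|s^{-1}\hat{\mathbf 1}_B-a_s|\le C(\delta+L^{-1}+LM^{-2}).$$
Since $\delta$ is arbitrary, condition (i) of Proposition A.1 holds.

*Step 3: correlations.* Fix $\sigma\in\mathbb R^d$. On the smaller region defined with $2M$, translation by $\sigma$ keeps $\xi$ in $U_{\mathcal E}$ and changes $t_{\mathcal E}$ by a factor $1+O(1/M)$. By (A.8) and (A.9),
$$\int|\phi_{\mathcal E}(\xi+\sigma)-\phi_{\mathcal E}(\xi)|\,d\xi=o(N(s)).\tag{A.10}$$
Thus, in condition (ii), we may drop the shifts from the factors $\phi_{\mathcal E}$. Products involving different $\mathcal E$ then vanish.

For $v\ne0$, translation by $\pi v/|v|^2$ changes the sign of $e^{-i\xi\cdot v}$. Hence (A.10) gives $\int\phi_{\mathcal E}^ne^{-i\xi\cdot v}d\xi=o(N(s))$. For $v=0$, (A.9) gives
$$N(s)^{-1}\int\phi_{\mathcal E}^n\,d\xi\longrightarrow\frac{c_d}2\int_{L^{-1}\le|t|\le L}t^{-n}\,dt.$$
This is condition (ii) for the space $Y$ of pairs $(\mathcal E,t)$ with $t\ne0$, the measure $\frac12c_d\,dt$, and the operators $H_{(\mathcal E,t)}=t^{-1}H_{\mathcal E}$.

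*Step 4: conclusion.* For $\lambda\ne0$ and $\tau>0$, the set $\{t:\pm\lambda/t>\tau\}$ has length $|\lambda|/\tau$. Therefore
$$\Phi_\pm(\tau)=\frac{c_d}{2(2\pi)^d\,\tau}\sum_{\mathcal E}\operatorname{Tr}|H_{\mathcal E}|,$$
and Proposition A.1 gives the stated limit.

Two flags with the same $\mathcal E$ and the same vertex coincide, because parallel facets of a face that have a common point are equal. So no terms of $H_{\mathcal E}$ cancel. Consequently $\operatorname{Tr}|H_{\mathcal E}|>0$ exactly when $g_\Omega(v(F))>0$ for some $F\parallel\mathcal E$. This proves the last assertion. ∎
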